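\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Chazy's six-pole equation]{Chazy's six-pole equation\\ and the Painlev\'e transcendents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The third-order differential equation with six poles, introduced by Chazy in 1911, is integrated. Its 32 coefficient functions are subject to a system of 31 equations, and only special cases had been solved. It is shown that whenever the equation has the Painlev\'e property (PP), it has a first integral linear in the second derivative. Up to a point transformation, either it is solved by elliptic functions, or it comes from the third, fifth or sixth Painlev\'e equation by letting the parameters run along a line and eliminating the coordinate on that line. Hence it defines no new transcendents, and the general solution of Chazy's system is obtained. The proof starts from the linear Fuchsian equation that integrates the simplified equation. The solutions of this linear equation form a pencil of quartics, and an interpolation problem at the six poles selects a member of the pencil that yields the first integral. As an application, an equation with the PP and constant poles is shown to be solvable by elliptic functions unless the poles form an octahedron.
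\end{abstract}

\maketitle

\section{Introduction: Third-Order Equations, Chazy's Six Poles}

Scalar differential equations of the form
\begin{equation}\label{eq:class}
y'''=(b_1y'+b_0)\,y''+c_3\,y'^3+c_2\,y'^2+c_1\,y'+c_0,
\end{equation}
with coefficients rational in $y$ and meromorphic in the independent variable $x$, arise when Painlev\'e's classification is extended from second to third order. The class is stable under \emph{point transformations}: M\"obius transformations of $y$ with $x$-dependent coefficients, and changes of $x$. All statements below are local in $x$. We work on a disc $\Delta$, which may be replaced finitely many times by a smaller one, not necessarily concentric.

An equation will be said to have the \emph{Painlev\'e property} (PP) if on some disc its solutions are single-valued. This means that a local solution which can be continued along a loop in the disc returns to itself. The definition is deliberately weak, since it allows movable essential singularities and natural boundaries.

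Putting $x=x_0+\epsilon\tau$ and letting $\epsilon\to0$ turns (\ref{eq:class}) into its \emph{simplified equation}
\begin{equation}\label{eq:simp}
\dddot t=b_1(x_0,t)\,\dot t\,\ddot t+c_3(x_0,t)\,\dot t^3 .
\end{equation}
This is linearized by regarding $f=\dot t^2$ as a function of $t$. Writing $y$ for $t$ again, one has
\begin{equation}\label{eq:lin}
f_{yy}=b_1f_y+2c_3f .
\end{equation}
Maier \cite{Maier} uses the substitution $f=\dot t^{\bar n}$ systematically, to integrate generalized Schwarzian equations and Darboux--Halphen systems by means of a linear equation with three singular points. When that equation has a polynomial basis $f_1,f_2$, the solutions lie on the algebraic curves $\dot t^{\bar n}=K_1f_1+K_2f_2$, and Wronskians recover first integrals from $t,\dot t,\ddot t$. The present paper takes $\bar n=2$, allows more singular points, and carries this idea from the simplified equation to the complete one. There $K_1,K_2$ are no longer conserved, but one combination of them turns out to survive after a correction of lower order.

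The simplified equations with the PP were classified by Garnier \cite{Garnier} and Carton-LeBrun \cite{CartonLeBrun}. It remains in each case to find the admissible lower-order terms, and to integrate the resulting equations. For polynomial equations this was done largely by Chazy \cite{Chazy} and Cosgrove \cite{Cosgrove}; see also \cite{Guillot}. Among rational equations the leading case is the one in which $f_1,f_2$ are general quartics. Here Chazy arrived at
\begin{multline}\label{eq:chazy}
y'''=\sum_{k=1}^6\frac{(y'-a_k')(y''-a_k'')+A_k(y'-a_k')^3+B_k(y'-a_k')^2+C_k(y'-a_k')}{y-a_k}\\
+Dy''+Ey'+\prod_{k=1}^6(y-a_k)\sum_{k=1}^6\frac{F_k}{y-a_k},
\end{multline}
with distinct poles $a_k(x)$. The 32 functions $a_k,A_k,B_k,C_k,F_k,D,E$ must satisfy 31 algebraic and differential equations, called the \emph{Chazy system}. Nine of these are
\begin{equation}\label{eq:nine}
\begin{gathered}
\sum_kA_k=0,\qquad \sum_ka_kA_k=-6,\qquad \sum_ka_k^2A_k=-2\sum_ka_k,\\
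2A_k^2+\sum_{j\ne k}\frac{A_k-A_j}{a_k-a_j}=0,\qquad k=1,\dots,6.
\end{gathered}
\end{equation}

Chazy did not complete the integration of either the system or the equation, so the nature of the solutions of (\ref{eq:chazy}) was left undecided. The problem was taken up by Lukashevich \cite{Lukashevich}. Chichurin \cite{Chichurin} found three particular solutions of the system, and Atrokhov and V.~I.~Gromak \cite{AG10} solved its algebraic part. The strongest result known to us is that of Atrokhau and E.~V.~Gromak \cite{AG21}. They record that the system has been solved for constant poles and that the integration of the equation is open, and they integrate it by elliptic functions when the poles are constant and some further conditions hold.

The results of this paper fall under four headings.

\smallskip
(1)\quad If (\ref{eq:class}) has the PP and has the same kind of simplified equation as (\ref{eq:chazy}), then it is of the form (\ref{eq:chazy}) and is regular in a geometric sense (Theorem~\ref{thm:regular}). No assumption is made on the poles of $b_0,c_0,c_1,c_2$.

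\smallskip
(2)\quad Every regular equation has a first integral linear in $y''$ (Theorem~\ref{thm:integral}). It is found by linear algebra and the solution of a linear system.

\smallskip
(3)\quad Up to point transformations, the equations with the PP form four explicit families (Theorem~\ref{thm:main} and Table~\ref{tab:main}). One is solved by elliptic functions, and the others by the Painlev\'e equations $P_{\rm III}$, $P_{\rm V}$, $P_{\rm VI}$. Therefore \emph{Chazy's equation defines no new transcendents}. This also solves the Chazy system for arbitrary moving poles.

\smallskip
(4)\quad If the poles are constant, the elliptic family is the only one that occurs, unless they form an octahedron (Theorem~\ref{thm:constant}). In the octahedral case both $P_{\rm III}$ and $P_{\rm VI}$ occur, so some additional condition, as in \cite{AG21}, is unavoidable.

\smallskip
Several tools are classical. The limiting arguments of \S\,\ref{sec:local} are instances of Painlev\'e's $\alpha$-method, and the two local lemmas of \S\,\ref{sec:class} are versions of computations of Painlev\'e and Gambier \cite[Ch.~XIV]{Ince}. The use of extra charts at the poles follows Okamoto \cite{Okamoto}, and the variable $u$ of \S\,\ref{sec:class} is that of the Painlev\'e--Calogero correspondence \cite{Takasaki}. Eliminating a parameter from a Painlev\'e equation is a familiar way to produce third-order equations with the PP. What is proved here is that all the non-elliptic equations (\ref{eq:chazy}) with the PP arise in this way.

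\section{Local Analysis of Six-Pole Equations}\label{sec:local}

This section defines the equations to be classified, and derives from the PP a local description of them near each value of $y$. We write $p=y'$ and $r=y''$.

\subsection{Pencils of quartics}

A \emph{quartic} is a polynomial in $y$ of degree at most $4$, regarded as having four roots on $\PP^1$; similarly for sextics. Under $y=1/z$, a solution $f$ of (\ref{eq:lin}) becomes $z^4f(1/z)$. The Wronskian of two quartics is a sextic.

\begin{definition}
Equation (\ref{eq:class}) is a \emph{six-pole equation} (6PE) if for each $x\in\Delta$ the solution space $V$ of (\ref{eq:lin}) consists of quartics, and its Wronskian $W$ has six distinct roots $a_1,\dots,a_6\in\PP^1$.
\end{definition}

This notion is invariant under point transformations. The sextic $W$ is defined up to a nonzero factor depending on $x$, and $b_1=W_y/W$. If the elements of $V$ vanish at a point to orders $i<j$, then $W$ vanishes there to order $i+j-1$. Hence
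\begin{equation}\label{eq:orders}
\text{the orders are $0,2$ at each $a_k$, and $0,1$ elsewhere.}
\end{equation}

Chazy's equation (\ref{eq:chazy}), subject to (\ref{eq:nine}), is a 6PE. Indeed, the last six conditions in (\ref{eq:nine}) say that (\ref{eq:lin}) has no logarithms at the points $a_k$, where its exponents are $0,2$. The first three say that its solutions behave like $y^4$ and $y^3$ at infinity, also without logarithms. So the solutions are quartics, and $W=\prod_k(y-a_k)$.

\subsection{From the PP to regularity}

In the rest of this section and in \S\,\ref{sec:integral}, a constant M\"obius transformation is used to make every $a_k$ finite.

\begin{definition}\label{def:regular}
A 6PE is \emph{regular} if the following hold.
\begin{enumerate}
\item[(i)] Its coefficients have no finite poles other than the $a_k$, and the equation satisfied by $z=1/y$ has no pole at $z=0$.
\item[(ii)] At $y=a_k$ the polar part of its right side is $(p-a_k')(r-\phi_k)/(y-a_k)$, where
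\[
\phi_k=-A_k(x)\,p^2+m_k(x)\,p+n_k(x).
\]
\item[(iii)] The first-order system satisfied by $y$, $p$ and $G=(r-\phi_k)/(y-a_k)$ has no pole at $y=a_k$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:regular}
Any 6PE with the PP is regular.
\end{theorem}

\begin{remark*}
By partial fractions, a regular equation has the form (\ref{eq:chazy}), with $m_k=2A_ka_k'-B_k$. For an equation of that form, condition (i) imposes seven equations at $y=\infty$. Condition (iii) is the vanishing of a cubic in $p$ at each pole (see (\ref{eq:G}) below), which gives 24 more. These 31 equations are our formulation of the Chazy system. No proof below depends on the way in which that system is usually written out.
\end{remark*}

\begin{proof}
We use the $\alpha$-method in the following form. Let a system depend holomorphically on $\epsilon$, and let a solution at $\epsilon=0$ be continuable along a loop. Nearby solutions can then be continued along it, and depend holomorphically on $\epsilon$ and the initial data. If they are single-valued for $\epsilon\neq0$, so is every coefficient of their Taylor expansion in these parameters.

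Shrink $\Delta$ so that the poles of the coefficients lie on disjoint holomorphic curves in $\Delta\times\PP^1$ and have constant orders. Let $z=y-a(x)$ for one of these curves, or let $z=1/y$. Rewrite (\ref{eq:class}) in terms of $z$, keeping the names of the coefficients and putting $p=z'$, $r=z''$. Let $q\in\{0,1\}$ be the order of $W$ at $z=0$. Applying (\ref{eq:lin}) to an $f\in V$ with $f(0)\ne0$ shows that
\[
b_1=q/z+O(1),\qquad c_3=O(1/z).
\]
Let $j\ge1$ be the least number such that
\[
z^jb_0,\qquad z^{j+1}c_2,\qquad z^{2j}c_1,\qquad z^{3j-1}c_0
\]
are bounded at $z=0$, and let $h_1,h_2,h_3,h_4$ be their limits at $(x,z)=(x_0,0)$. Then $6j$ is an integer. The substitution $z=\epsilon t$, $x=x_0+\epsilon^j\tau$ gives an equation holomorphic in $\epsilon^{1/6}$, with limit
\begin{equation}\label{eq:limit}
\dddot t=q\,\frac{\dot t\,\ddot t}{t}+h_1\frac{\ddot t}{t^j}+h_2\frac{\dot t^2}{t^{j+1}}+h_3\frac{\dot t}{t^{2j}}+h_4\frac{1}{t^{3j-1}} .
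\end{equation}
A term is present only if its exponent is an integer. All solutions of (\ref{eq:limit}) are single-valued. The proof now has three parts: (I)~$j=1$; (II)~every $h_i$ vanishes; (III)~the remaining simple poles are as in Definition~\ref{def:regular}.

\smallskip
\emph{Part I.} Suppose $j>1$, so that some $h_i$ is nonzero, and put $\sigma=1/j$. The branched function $t=c\,\tau^\sigma$ solves (\ref{eq:limit}) if $\chi=c^{-j}$ satisfies
\[
\sigma(\sigma-1)(\sigma-2-q\sigma)=\sigma\bigl[(\sigma-1)h_1+\sigma h_2\bigr]\chi+\sigma h_3\chi^2+h_4\chi^3 .
\]
The left side is nonzero, so there is a root $\chi\ne0$ unless the right side vanishes identically. Hence $h_3=h_4=0$ and $h_2=(j-1)h_1\ne0$, and $j\geq2$ is an integer.

To exclude this case, define $\varsigma$ by $\dd\tau=t^j\dd\varsigma$, and put $\xi=t^{j-1}\dot t$. Equation (\ref{eq:limit}) becomes
\begin{gather*}
\frac{\dd\log t}{\dd\varsigma}=\xi,\qquad \frac{\dd\xi}{\dd\varsigma}=\zeta,\\
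\frac{\dd\zeta}{\dd\varsigma}=h_1\zeta+(4j+q-3)\,\xi\zeta-(j-1)(2j+q-1)\,\xi^3 .
\end{gather*}
Take $(\tau,t,\xi,\zeta)=(0,1,\xi_0,0)$ at $\varsigma=0$, where $\xi_0$ is small and $2\pi\mathrm{i}h_1/\xi_0$ is real and negative. Put $\varsigma=2\pi\mathrm{i}\vartheta/(j\xi_0)$, with $\vartheta$ in the sector $|\vartheta|\le2$, $|\arg\vartheta|\le\pi/4$. Along each ray of the sector, as long as $|\xi|\le2|\xi_0|$,
\[
\frac{\dd|\zeta|}{\dd|\varsigma|}\le-\tfrac12|h_1|\,|\zeta|+O(|\xi_0|^3).
\]
So $\zeta=O(\xi_0^3)$. Since $\varsigma=O(1/\xi_0)$, it follows that $\xi=\xi_0+O(\xi_0^2)$, and the bound on $\xi$ never fails. Thus, uniformly on the sector,
\[
\log t=2\pi\mathrm{i}\vartheta/j+O(\xi_0),\qquad j\xi_0\tau=e^{2\pi\mathrm{i}\vartheta}-1+O(\xi_0).
\]
By Rouch\'e's theorem $\tau$ vanishes at some $\vartheta_1=1+O(\xi_0)$. As $\dd\tau/\dd\vartheta\neq0$, the segment $[0,\vartheta_1]$ continues the solution along a loop in the $\tau$-plane. On this loop $t$ changes from $1$ to $e^{2\pi\mathrm{i}/j}+O(\xi_0)\ne1$, a contradiction.

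\smallskip
\emph{Part II.} Now $j=1$, and $t=w/\epsilon$ turns (\ref{eq:limit}) into
\[
\dddot w=(q\dot w+\epsilon h_1)\frac{\ddot w}{w}+\frac{\epsilon h_2\dot w^2+\epsilon^2h_3\dot w+\epsilon^3h_4}{w^2}.
\]
Suppose that $\epsilon^lh$ is the first nonzero term among $\epsilon h_2,\epsilon^2h_3,\epsilon^3h_4$. The solution with $(w,\dot w,\ddot w)=(1,1,0)$ at $\tau=1$ is $w=\tau+\epsilon^l\eta+\cdots$, where
\[
\dddot\eta=q\,\ddot\eta/\tau+h/\tau^2,\qquad\text{so that}\qquad \ddot\eta=\frac{h}{q+1}\bigl(\tau^q-\tau^{-1}\bigr).
\]
Then $\dot\eta$ is multivalued. Hence $h_2=h_3=h_4=0$, and $w=\tau$ is a solution for every $\epsilon$. Its variational equation is solved by $\ddot\eta=\tau^{q+\epsilon h_1}$, so $h_1=0$ too.

\smallskip
\emph{Part III.} Since $x_0$ was arbitrary, the equation reads
\[
z'''=\frac{q\,pr+\Gamma(x,p)}{z}+U_1r+U_0 .
\]
Here $U_0,U_1$ are holomorphic at $z=0$, and $\Gamma,U_0,U_1$ are polynomials in $p$ of degrees at most $3,3,1$.

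Consider a system $z'=p$, $p'=O(1)$, $G'=\kappa(x,p)/z+O(1)$, in which the $O(1)$ terms are holomorphic at $z=0$ for $p\neq0$. Under $z=\epsilon t$, $x=x_0+\epsilon\tau$, it tends to a system with the solution $t=p\tau$, $G=(\kappa/p)\log\tau$, where $p$ is constant. So single-valuedness forces $\kappa\equiv0$.

If $q=0$, take $G=r$. Then $\Gamma\equiv0$, which proves (i). If $q=1$, put $\phi=-\Gamma/p$ and $G=(r-\phi)/z$. Then $p'=\phi+zG$, and
\begin{equation}\label{eq:G}
zG'=(U_1-\phi_p)(\phi+zG)+U_0-\phi_x .
\end{equation}
The right side must therefore vanish at $z=0$. If $\Gamma(x,0)$ were nonzero, the term $\Gamma(x,0)^2p^{-3}$ in $-\phi_p\phi$ could not cancel. So $\phi$ is a polynomial of degree at most $2$ in $p$. Returning to the variable $y$ gives (ii) and (iii).
\end{proof}

\section{First Integrals of Six-Pole Equations}\label{sec:integral}

Throughout this section the equation is a regular 6PE. Its phase space is covered by three kinds of chart: $(y,p,r)$ away from the poles; $(z,z',z'')$ near $z=1/y=0$; and $(y,p,G)$ near each $y=a_k$. The equation is holomorphic in all of them. We show that there are very few global functions of low degree, and that a first integral lies among them.

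\subsection{Admissible functions}

Consider polynomials in $p,r$ whose coefficients are rational in $y$ and meromorphic in $x$. Give $p$ weight $1$ and $r$ weight $2$. Such a polynomial is called \emph{admissible} if, for generic $x$, it has no pole in any chart.

\begin{lemma}\label{lem:admissible}
The admissible functions of weight at most\/ $2$ are the functions
\begin{equation}\label{eq:Psi}
\Psi=\frac{Pr-\tfrac12P_yp^2-mp-n}{W},
\end{equation}
where $P\in V$, $m$ is a quartic, $n$ is a sextic, and
\begin{equation}\label{eq:interp}
m(a_k)=m_kP(a_k),\qquad n(a_k)=n_kP(a_k),\qquad k=1,\dots,6.
\end{equation}
\end{lemma}

\begin{proof}
Write $\Psi=g_0r+g_1p^2+g_2p+g_3$. The first chart requires the $g_i$ to have no finite poles other than the $a_k$. Substituting $r=\phi_k+(y-a_k)G$ shows that $\Psi$ has no pole in the chart at $a_k$ exactly when
\begin{equation}\label{eq:atak}
(y-a_k)g_0,\qquad g_1-A_kg_0,\qquad g_2+m_kg_0,\qquad g_3+n_kg_0
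\end{equation}
are holomorphic at $a_k$. Substituting $p=-z'/z^2$ and $r=-z''/z^2+2z'^2/z^3$ shows that the conditions at infinity are
\begin{equation}\label{eq:atinf}
g_0=O(y^{-2}),\quad g_1+2g_0/y=O(y^{-4}),\quad g_2=O(y^{-2}),\quad g_3=O(1).
\end{equation}

For $f\in V$ put $\Lambda(f)=\tfrac12g_0f_y+g_1f$. This is the weight-$2$ part of $\Psi$, evaluated on the curve $p^2=f(y)$. By Definition~\ref{def:regular}(ii), the residues of $b_1,c_3$ at $a_k$ are $1,A_k$. So (\ref{eq:lin}) gives $f_y+2A_kf=0$ at $a_k$. Also $f_y-4f/y=O(y^2)$. Now
\begin{align*}
\Lambda(f)&=\tfrac12g_0(f_y+2A_kf)+(g_1-A_kg_0)f\\
&=\tfrac12g_0(f_y-4f/y)+(g_1+2g_0/y)f .
\end{align*}
If $\Psi$ is admissible, $\Lambda(f)$ therefore has no pole on $\PP^1$, and is independent of $y$. Every linear functional on $V$ has the form $f\mapsto(Pf_y-P_yf)/2W$ with $P\in V$, and the vectors $(f,f_y)$ span $\CC^2$ at a generic $y$. Hence $g_0=P/W$ and $g_1=-P_y/2W$ for some $P\in V$.

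Conversely, these $g_0,g_1$ satisfy the first two conditions in each of (\ref{eq:atak}) and (\ref{eq:atinf}). The other conditions say that $m=-Wg_2$ and $n=-Wg_3$ are as stated.
\end{proof}

\subsection{From third order to second}

\begin{theorem}\label{thm:integral}
Any regular 6PE has a first integral
\begin{equation}\label{eq:I}
I=\frac{Py''-\tfrac12P_yy'^2-(P_x+\lambda P)\,y'-n}{W}.
\end{equation}
Here $P$ is a nonzero element of\/ $V$, $\lambda$ is a function of $x$, and $n$ is a sextic vanishing at each double root of $P$. Moreover,
\begin{equation}\label{eq:select}
\sum_{k=1}^6\frac{m_kP(a_k)}{W_y(a_k)}=0 .
\end{equation}
\end{theorem}

\begin{remark*}
Unless (\ref{eq:select}) holds on all of $V$, it determines $P$ up to a factor. The quartic $P$ is then read off from the coefficients $a_k,A_k,B_k$ of (\ref{eq:chazy}), and $I$ is found by two quadratures.
\end{remark*}

\begin{proof}
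Let $\mathcal R$ be the space of admissible functions of weight at most $2$, over the field of meromorphic functions of $x$. Given $P\in V$, a sextic $n$ satisfying (\ref{eq:interp}) always exists, and is unique up to a multiple of $W$. A quartic $m$ exists exactly when the Lagrange interpolant of the six values $m_kP(a_k)$ has no term in $y^5$, and it is then unique. This is condition (\ref{eq:select}). It is a single linear condition on the two-dimensional space $V$. So $\mathcal R$ has dimension $2$ or $3$, and contains a function with $P\neq0$.

Let $\mathsf D$ denote differentiation along solutions. If $\Psi\in\mathcal R$, then $\mathsf D\Psi$ is admissible, because the equation is holomorphic in every chart. It has weight at most $3$, and its weight-$3$ part is
\[
p\,\bigl[(g_0)_yr+g_0(b_1r+c_3p^2)+(g_1)_yp^2+2g_1r\bigr].
\]
At a generic point choose $f\in V$ with $f=p^2$ and $f_y=2r$. By (\ref{eq:lin}), the bracket equals $\partial_y\Lambda(f)$, which is zero. Therefore $\mathsf D\mathcal R\subset\mathcal R$.

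In a basis of $\mathcal R$, the equation $\mathsf D\Psi=0$ is now a linear differential system for the coordinates of $\Psi$. On a smaller disc it has a fundamental set of solutions, and one of them has $P\ne0$. Call it $I$.

Solving $\mathsf DI=0$ for $y'''$ and collecting the terms in $y''$ gives
\[
b_0=\frac{m-P_x}{P}+\frac{W_x}{W}.
\]
By regularity, $b_0$ has polar part $-a_k'/(y-a_k)$ at each $a_k$, has no other pole, and is bounded at infinity. The same is true of $W_x/W$. So $\lambda=(m-P_x)/P$ is independent of $y$. Finally, a double root of $P$ is one of the $a_k$, by (\ref{eq:orders}), and $n$ vanishes there by (\ref{eq:interp}).
\end{proof}

On the level set $I=s$, the equation becomes
\begin{equation}\label{eq:second}
y''=\frac{P_y}{2P}\,y'^2+\Bigl(\frac{P_x}{P}+\lambda\Bigr)y'+\frac NP,\qquad N=n+sW .
\end{equation}
Point transformations preserve this form, as follows.
\begin{itemize}
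\item Under $y=1/z$, the polynomials $P,N$ become $z^4P,-z^6N$. The function $\lambda$ and the differential $N\,\dd y/P^2$ are unchanged.
\item Under $y=hz+g$, with $\ell=h'z+g'$, one keeps $P$, changes $\lambda$, and replaces $N$ by $[N+\frac12P_y\ell^2+(P_x+\lambda P)\ell-P\ell_x]/h$.
\item Changing $x$, or multiplying $P$ by a function of $x$, rescales $N$ and alters $\lambda$. By a change of $x$ one can make $\lambda=0$.
\end{itemize}
In each case $n$ still vanishes at the double roots of $P$, and $W$ is still a Wronskian of the pencil. From now on, $\infty$ is allowed to be one of the $a_k$.

\section{Six-Pole Equations of Painlev\'e Type}\label{sec:class}

The classification can now be stated. It is followed by two local lemmas and its proof, and then by the case of constant poles and some examples.

\begin{table}[ht]
\caption{Normal forms of six-pole equations with the PP. In the first three rows $\theta=(\alpha,\beta,\gamma,\delta)\in\CC^4$. In the last row $P$ and $\theta$ are quartics with constant coefficients.}
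\label{tab:main}
\small
\renewcommand{\arraystretch}{2}
\begin{tabular}{|l||l|l|l|l|}
\hline
type & $P$ & $\lambda$ & $N_\theta/P^2$ & condition on $\theta^1$\\
\hline\hline
VI & $y(y-1)(y-x)$ & $-\frac1x-\frac1{x-1}$ &
$\frac{1}{x^2(x-1)^2}\Bigl[\alpha+\frac{\beta x}{y^2}$ & $\alpha\beta\gamma\delta\ne0$\\
 & & & $\quad{}+\frac{\gamma(x-1)}{(y-1)^2}+\frac{\delta x(x-1)}{(y-x)^2}\Bigr]$ & \\
\hline
V & $y(y-1)^2$ & $-\frac1x$ &
$\frac1{x^2}\bigl(\alpha+\frac\beta{y^2}\bigr)$ & $\alpha\beta\delta\ne0$\\
 & & & $\quad{}+\frac{\gamma}{x(y-1)^2}+\frac{\delta(y+1)}{(y-1)^3}$ & \\
\hline
III & $y^2$ & $-\frac1x$ &
$\frac1x\bigl(\alpha+\frac\beta{y^2}\bigr)+\gamma y+\frac\delta{y^3}$ & $\gamma\delta\ne0$\\
\hline
elliptic & $P$ & $0$ & $\frac12(\theta/P)_y$ & $N_{\theta^1}$ squarefree\\
\hline
\end{tabular}
\end{table}

\begin{theorem}\label{thm:main}
For any 6PE, and in particular for Chazy's equation, the following are equivalent.
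\begin{enumerate}
\item[(a)] It has the PP.
\item[(b)] It is regular, in a coordinate in which its poles are finite.
\item[(c)] On some disc, a point transformation takes it to
\begin{equation}\label{eq:normal}
\frac{\dd}{\dd x}\left[\frac{Py''-\frac12P_yy'^2-(P_x+\lambda P)\,y'-N_{\theta^0}}{N_{\theta^1}}\right]=0,
\end{equation}
where $P,\lambda,N_\theta$ are taken from a row of Table~\ref{tab:main}, $\theta^0$ is arbitrary, and $\theta^1$ satisfies the condition in that row.
\end{enumerate}
Conversely, every equation\/ {\rm(\ref{eq:normal})} is a 6PE, and its only movable singularities are poles. In types\/ {\rm III, V, VI}, its nonconstant solutions other than the roots of $P$ solve $P_{\rm III},P_{\rm V},P_{\rm VI}$ respectively, with parameters $\theta^0+s\theta^1$ for some $s\in\CC$. In the elliptic type they solve
\begin{equation}\label{eq:elliptic}
y'^2=\theta^0(y)+s\,\theta^1(y)+HP(y),\qquad s,H\in\CC .
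\end{equation}
\end{theorem}

\begin{remark*}
The general solution of the Chazy system is obtained by applying to (\ref{eq:normal}) any point transformation that makes the poles finite, and expanding in partial fractions. For instance, write $\mathcal F(x,y,p)$ for the right side of (\ref{eq:second}) at $s=0$, after the transformation. The $a_k$ are the roots of $W$, and when $P(a_k)\ne0$,
\[
A_k=-\tfrac12\mathcal F_{pp},\qquad B_k=-\mathcal F_p,\qquad C_k=a_k''-\mathcal F\qquad\text{at }(y,p)=(a_k,a_k').
\]
An equation of type VI is specified by a line in $\CC^4$, so it depends on six constants.
\end{remark*}

The lemmas concern equation (\ref{eq:second}) for a regular 6PE. Both rest on the following observation. Let $z$ be a M\"obius coordinate vanishing at a root of $P$ of multiplicity $i\in\{1,2\}$. By (\ref{eq:orders}), $W/P$ has a pole of order exactly $1$ there. So (\ref{eq:second}) has the form
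\[
z\,z''=\tfrac i2\,z'^2+\nu(x,s)+O(z),
\]
where $\nu$ is an affine function of $s$ with nonzero slope. By regularity, for any $x_0$ and any $p_0\ne0$, the 6PE has a holomorphic solution with $z(x_0)=0$ and $z'(x_0)=p_0$. Its value of $s$ is determined by $\frac i2p_0^2+\nu(x_0,s)=0$. Thus \emph{whenever $\nu(x_0,s)\ne0$, equation {\rm(\ref{eq:second})} has holomorphic solutions crossing $z=0$ at $x_0$ with each of the two possible slopes.} Any identity deduced for these pairs $(x_0,s)$ holds for all pairs, by continuity.

\begin{lemma}\label{lem:simple}
Let $y=e(x)$ be a finite simple root of $P$. Put
\[
\mu=\lambda+\frac{\dd}{\dd x}\log P_y(x,e(x)),\qquad \nu=\frac{N(e)}{P_y(e)}-\frac{e'^2}{2}.
\]
Then
\begin{equation}\label{eq:simple}
\nu'=2\mu\nu,\qquad \Res_{y=e}\frac{N}{P^2}=\frac{e''-\mu e'}{P_y(e)}.
\end{equation}
\end{lemma}

\begin{proof}
Put $z=y-e$, and expand
\[
P_y/2P=1/2z+\ell+O(z),\qquad N/P=R_{-1}/z+R_0+O(z).
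\]
The residue in (\ref{eq:simple}) equals $(R_0-2\ell R_{-1})/P_y(e)$. Equation (\ref{eq:second}) becomes
\[
z''=\Bigl(\frac1{2z}+\ell+O(z)\Bigr)z'^2+\bigl(\mu+O(z)\bigr)z'+\frac\nu z+\nu_0+O(z),
\]
with $\nu_0=R_0+\mu e'-\ell e'^2-e''$. Let $\omega(x)$ be either square root of $-2\nu$. On a crossing solution of slope $\omega(x_0)$, we have $z'=\omega+zh$ with $h$ holomorphic. Substituting this and setting $x=x_0$ gives
\[
\omega'=\mu\omega+\nu_0-2\ell\nu .
\]
Since both signs of $\omega$ occur, $\omega'=\mu\omega$ and $\nu_0=2\ell\nu$. These are the two assertions.
\end{proof}

\begin{lemma}\label{lem:double}
Suppose that $e^{-u}$ is a local coordinate at a double root of $P$, in terms of which\/ {\rm(\ref{eq:second})} reads
\[
u''=\cA e^{2u}+\cB e^u+g+O(e^{-u}).
\]
Suppose also that $\cA=\cA^0+s\cA^1$ with $\cA^1\neq0$, and that $g$ is independent of $s$. Then $(\log\cA^1)''=-2g$, and $\cA/\cA^1$ and $\cB/\sqrt{\cA^1}$ are independent of $x$.
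\end{lemma}

\begin{proof}
Fix a generic $s$, and put $\tilde u=u+\frac12\log\cA$ and $z=e^{-\tilde u}$. Then
\[
\tilde u''=z^{-2}+\tilde\cB z^{-1}+\tilde g+O(z),\qquad \tilde\cB=\cB/\sqrt{\cA},\qquad \tilde g=g+\tfrac12(\log\cA)''.
\]
The crossing solutions have $z'(x_0)=-\varepsilon$, with $\varepsilon=\pm1$. On such a solution, $v=\tilde u'-\varepsilon(z^{-1}+\tilde\cB)$ is holomorphic at $x_0$, and
\[
v'=-\varepsilon v/z+\tilde g-\varepsilon\tilde\cB'+O(z).
\]
So $v(x_0)=0$, and $-\varepsilon v/z$ tends to $v'(x_0)$. Hence $\tilde g=\varepsilon\tilde\cB'$ for both signs, which gives $\tilde g=\tilde\cB'=0$.

Put $\rho=\cA^0/\cA^1$. As $\tilde g=0$, the function
\[
\bigl(\log(s+\rho)\bigr)''=\frac{\rho''}{s+\rho}-\frac{\rho'^2}{(s+\rho)^2}
\]
is independent of $s$. Therefore $\rho'=0$, and the assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:regular} shows that (a) implies (b). Assume (b), and form (\ref{eq:second}). By (\ref{eq:orders}), $P$ has zero, one or two double roots, and its other roots are simple. Parts I--III bring (\ref{eq:second}) in these three cases to a row of Table~\ref{tab:main}, by a transformation independent of $s$. The parameter $\theta$ is then affine in $s$, because $N$ is. Part~IV verifies the conditions on $\theta^1$ and the converse assertions, including that (c) implies (a).

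\smallskip
\emph{Part I: four simple roots.} Normalize $P=y(y-1)(y-e(x))$. The differential $N\,\dd y/P^2$ has at most double poles at $0,1,e,\infty$, and no other pole. Lemma~\ref{lem:simple} applies at $\infty$ in the coordinate $1/y$. It shows that the residues at $0,1,\infty$ vanish, and hence so does the residue at $e$.

If $e$ is constant, make $\lambda=0$. Then $\mu=0$ at each root, and the four polar parts are independent of $x$. So $N$ is independent of $x$. We call this, and its analogues below, the autonomous case.

Otherwise take $x=e$. The vanishing of the residue at $y=x$ gives $\mu=0$ there, i.e., $\lambda=-1/x-1/(x-1)$. At any root $e_*$, the first equation of (\ref{eq:simple}) now gives $\nu=c_*P_y(e_*)^2/x^2(x-1)^2$ with $c_*$ constant. The coefficient of $(y-e_*)^{-2}$ in $N/P^2$ is therefore
\[
\frac{\nu+\frac12e_*'^2}{P_y(e_*)}=\frac{c_*P_y(e_*)}{x^2(x-1)^2}+\frac{e_*'^2}{2P_y(e_*)} .
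\]
At $e_*=0,1,x$ the values of $P_y$ are $x$, $1-x$, $x(x-1)$. The corresponding value at $\infty$, in the coordinate $1/y$, is $1$. This gives row VI.

\smallskip
\emph{Part II: one double root.} Normalize $P=y^2-1$ and $\lambda=0$. Then $\deg N\le5$ and $\deg W=5$. By Lemma~\ref{lem:simple},
\[
\frac N{P^2}=\frac{k_1}{(y-1)^2}+\frac{k_2}{(y+1)^2}+2\cB+4\cA y,
\]
with $k_1,k_2$ independent of $x$. Putting $y=\cosh u$ gives
\[
u''=(N/P^2)\sinh u=\cA e^{2u}+\cB e^u+O(e^{-u}).
\]
By Lemma~\ref{lem:double} with $g=0$, there is a constant $\kappa$ such that $\cA e^{-2\kappa x}$ and $\cB e^{-\kappa x}$ are independent of $x$. If $\kappa=0$, this is the autonomous case. Otherwise rescale $x$ to make $\kappa=1$. In the variables $X=e^x$ and $Y=(y+1)/(y-1)$ one obtains row V, with
\[
(\alpha,\beta,\gamma,\delta)=\bigl(-\tfrac12k_1,\,-\tfrac12k_2,\,-4\cB/X,\,-8\cA/X^2\bigr).
\]

\smallskip
\emph{Part III: two double roots.} Normalize $P=y^2$ and $\lambda=0$, and put $y=e^u$. Since $N$ vanishes at $0$ and $\infty$,
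\[
u''=N/y^3=\cA e^{2u}+\cB e^u+g+\bar\cB e^{-u}+\bar\cA e^{-2u}.
\]
A Wronskian $y^2Q_y-2yQ$ has no term in $y^3$, so $g$ is independent of $s$. The coefficients $\cA^1,\bar\cA^1$ of $s$ in $\cA,\bar\cA$ are nonzero, because $W$ has simple roots. Adding a function of $x$ to $u$, we may assume that $\bar\cA^1=\cA^1$.

Lemma~\ref{lem:double}, applied to $u$ and to $-u$, gives $(\log\cA^1)''=-2g=2g$. So $g=0$. Moreover, for some constant $\kappa$, the functions $\cA,\bar\cA$ are constant multiples of $e^{2\kappa x}$, and $\cB,\bar\cB$ are constant multiples of $e^{\kappa x}$. If $\kappa=0$, this is the autonomous case. Otherwise the variable $X=e^{\kappa x}$ gives row III.

In each of the three autonomous cases, $N\,\dd y/P^2$ has no residues, and its poles have order at most $i+1$ at a root of multiplicity $i$. So it has a primitive $\theta/2P$ with $\theta$ a quartic. This is the elliptic row.

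\smallskip
\emph{Part IV: the converse.} The description of $N_\theta\,\dd y/P^2$ just given is valid in every row of the table. Hence $N_{\theta^1}=\frac12(PQ_y-P_yQ)$ for some quartic $Q$. Equation (\ref{eq:normal}) has the form (\ref{eq:class}), and its linear equation (\ref{eq:lin}) says that $(Pf_y-P_yf)/N_{\theta^1}$ is independent of $y$. So $V$ is spanned by $P$ and $Q$, and (\ref{eq:normal}) is a 6PE exactly when $W=N_{\theta^1}$ has six distinct roots for generic $x$.

In the elliptic row this is the stated condition. In the other rows, let $\theta^1=(\alpha,\beta,\gamma,\delta)$. If one of the components listed in the last column vanishes, then $W$ has a multiple root at a root of $P$. Suppose that none vanishes.

In row III, $W\to y(\gamma y^4+\delta)$ as $x\to\infty$, and this sextic has distinct roots. In row V, one root is $1$. As $x\to\infty$ another tends to $-1$, two satisfy $y^2\sim\beta/\delta x^2$, and two satisfy $y^2\sim-\delta x^2/\alpha$. In row VI, let $x\to0$. The coefficients of $y^6,y^5,\dots,1$ in $x^2(x-1)^2W$ are
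\begin{gather*}
\alpha,\qquad -2\alpha+O(x),\qquad \alpha-\gamma+O(x),\qquad 2(\gamma+\delta-\alpha-\beta)x+O(x^2),\\
(\beta-\delta)x+O(x^2),\qquad -2\beta x^2+O(x^3),\qquad \beta x^3 .
\end{gather*}
The Newton polygon has three edges. The outer two give the nonzero roots of $\alpha(y-1)^2=\gamma$ and the roots of $\beta(y-x)^2=\delta y^2$, and these are simple. The middle edge gives a binomial; when $\alpha=\gamma$ and $\beta=\delta$, this uses the fact that the coefficient of $y^3$ is $O(x^2)$. So in every row the six roots are distinct.

A solution of (\ref{eq:normal}) that is not identically a root of $P$ satisfies (\ref{eq:second}), with $N=N_{\theta^0+s\theta^1}$ for some $s$. In rows III, V, VI this is the standard form of $P_{\rm III},P_{\rm V},P_{\rm VI}$. For all values of the parameters, every local solution of these equations continues meromorphically to the universal cover of $\CC\setminus\{0\}$ in the first two cases, and of $\CC\setminus\{0,1\}$ in the third \cite{GLS,HL}. In the elliptic row, (\ref{eq:second}) integrates to (\ref{eq:elliptic}). Its solutions are elliptic functions or their degenerations, and are meromorphic on $\CC$. The roots of $P$ are themselves constant or equal to $x$. So all movable singularities are poles, and (c) implies (a).
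\end{proof}

The case treated in earlier work can now be settled completely. Six points are said to form an \emph{octahedron} if a M\"obius transformation takes them to $0,\infty,\pm1,\pm\mathrm{i}$.

\begin{theorem}\label{thm:constant}
A 6PE with the PP whose poles $a_k$ are constant is of elliptic type, unless the poles form an octahedron.
\end{theorem}

\begin{proof}
The map sending a pencil of quartics to its Wronskian is a linear projection of the Pl\"ucker embedding, without base points. It therefore has finite fibers. So $V$ is independent of $x$, and $W=\varrho(x)W_0(y)$.

Suppose first that $P$ is independent of $x$, up to a factor. Then the normalizations of $P$ in Parts I--III above use a constant M\"obius transformation. Part~I gives the autonomous case. In Part~II, $W(1)$ is a nonzero constant, so $\varrho$ is constant and $\kappa=0$. In Part~III, $\bar\cA^1/\cA^1$ is constant, so the shift of $u$ is constant. If $\kappa\ne0$, the coefficients of $s$ in $\cB,\bar\cB$ are constant multiples both of $e^{\kappa x}$ and of $e^{2\kappa x}$, and so they vanish. Then $W_0$ is a multiple of $y(y^4+1)$, whose roots form an octahedron.

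Otherwise write $P=f_1-\xi(x)f_2$, with $f_1,f_2$ a constant basis of $V$ and $\xi$ nonconstant. Choose $f_2$ to have simple roots, and put one of them at $\infty$. For every finite $\xi$, the roots $e_1,\dots,e_4$ of $P$ are then finite, and $f_2(e_i)\ne0$. For generic $\xi$ they are simple. At $e_i$, the coefficient of $s$ in $\nu$ is $W(e_i)/P_y(e_i)$. This equals $f_2(e_i)$ times a factor independent of $i$. By the first equation of (\ref{eq:simple}), the four quantities
\[
P_y(e_i)^2/f_2(e_i)
\]
have constant nonzero ratios.

These quantities are algebraic functions of $\xi$. By analytic continuation, if one of them vanishes at some $\xi$, all do. So every member of the pencil that has one double root has two. There are thus three such members, which can be scaled to be $G_1^2$, $G_2^2$ and $G_1^2-G_2^2$ with $G_1,G_2$ coprime quadratics. The coprime factors $G_1\pm G_2$ of the third must be squares of linear forms. In a suitable coordinate, then, $G_1,G_2=\frac12(y^2\pm1)$. The double roots are $\pm\mathrm{i}$, $\pm1$, $0$, $\infty$.
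\end{proof}

Both octahedral alternatives in this proof occur.

\begin{example}
Take type III with $\theta^0=0$ and $\theta^1=(0,0,1,-1)$. Then $W=y^5-y$, and (\ref{eq:normal}) is
\[
y'''=\frac{y'y''}{y}-\frac{y''}{x}-\frac{y'^2}{xy}+\frac{y'}{x^2}+\frac{4y^2y'}{y^4-1}\Bigl(yy''-y'^2+\frac{yy'}{x}\Bigr).
\]
The poles $0,\infty,\pm1,\pm\mathrm{i}$ are constant, and the first integral is
\[
I=\frac{yy''-y'^2+yy'/x}{y^4-1}.
\]
On $I=s$, the function $u=\log y$ solves the radial sinh-Gordon equation $u''+u'/x=2s\sinh2u$. For $s\ne0$ its general solution cannot be expressed by classical functions, elliptic functions included \cite{UW}.
\end{example}

\begin{example}
Take type VI with $\theta^1=(1,-1,1,-1)$ and any $\theta^0$. Then
\[
x^2(x-1)^2\,W=(y^2-x)(y^2-2y+x)(y^2-2xy+x).
\]
The roots are the fixed points of the involutions
\[
y\mapsto\frac xy,\qquad y\mapsto\frac{y-x}{y-1},\qquad y\mapsto\frac{x(y-1)}{y-x},
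\]
which generate a Klein four-group. All such subgroups of $\mathit{PGL}(2,\CC)$ are conjugate. So an $x$-dependent M\"obius transformation makes the six poles constant. In this way every solution of every $P_{\rm VI}$ equation gives a solution of a Chazy equation with constant poles, provided that it does not lie identically on a pole.
\end{example}

It remains to say what is not covered. The poles have been assumed distinct, as they are in Chazy's equation, and the proof uses this. For example,
\[
y\,y'''=3y'y''+x\,yy'+\alpha y^2
\]
has the pencil spanned by $1$ and $y^4$, whose Wronskian has two triple roots. Here $y'/y$ solves $P_{\rm II}$, so the integration involves a quadrature. On solutions crossing $y=0$ one has
\[
y''=-\tfrac12xy-(\alpha+\tfrac12)\,y^2/y'+O(y^3).
\]
The analogue of $\phi_k$ is thus not polynomial in $y'$ in general, and the interpolation argument of \S\,\ref{sec:integral} does not apply as it stands. Confluent poles, and pencils with base points, require a separate analysis.

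\end{document}
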